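\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,xspace}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\fix}{\textsf{STICK}$^{\mathsf{fix}}$\xspace}
\newcommand{\fixA}{\textsf{STICK}$^{\mathsf{fix}}_{\mathsf A}$\xspace}
\newcommand{\fixAB}{\textsf{STICK}$^{\mathsf{fix}}_{\mathsf{AB}}$\xspace}
\newcommand{\Z}{\mathbb{Z}}

\title{Recognizing Stick Graphs with Prescribed Lengths:\\ A Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A stick graph is the intersection graph of vertical and horizontal segments that start on a line of slope~$-1$ and extend to the same side of it. Chaplick et al.\ [JGAA 2020] proved that recognizing these graphs is NP-complete if the length of every stick is prescribed, whether the order of none, one, or both of the two sets of sticks is given. Their reductions need at least three lengths, whose ratios grow with the input. They asked what happens for two lengths and for bounded lengths.

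We determine the complexity of all three problems for every set of rational lengths. They are solvable in polynomial time if there is only one length, or if there are two lengths in ratio $q:(q+1)$ for an integer~$q$. For every other set they are NP-complete. In particular, lengths~1 and~2 are easy, whereas lengths~1 and~3 are hard. We also answer a question of Rz\k{a}\.zewski: with both orders given and unrestricted lengths, the problem is W[1]-hard in the number of isolated vertices.
\end{abstract}

\section{Introduction}

The \emph{intersection graph} of a family of geometric objects has a vertex for each object and an edge for each pair of objects that meet. The \emph{recognition} problem for a type of objects asks whether a given graph arises in this way. We consider vertical and horizontal segments that are grounded on a common line. Their intersection graphs, the \emph{stick graphs}, form a subclass of the grid intersection graphs~\cite{CFHW}. Rusu~\cite{RusuNP} showed that recognizing them is NP-complete. De Luca et al.~\cite{DeLuca} introduced variants in which the sticks of one or both directions must appear in a given order. These variants can be solved in linear time; see Chaplick et al.~\cite{CKL} for two orders and Rusu~\cite{RusuA} for one.

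Another way to constrain a representation is to prescribe the sizes of the objects. This has been studied for interval graphs~\cite{KOS,PS}, and Cabello and Jej\v{c}i\v{c}~\cite{CJ} proposed it for classes of segment graphs. If all sticks have the same length, one obtains the bipartite permutation graphs~\cite{SS}, which can be recognized in linear time~\cite{SBS}. The general problem is due to Chaplick et al.~\cite{CKL}.

\begin{definition}[\fix]
We are given a bipartite graph $G=(A\,\dot\cup\,B,E)$ and a positive rational length~$\ell_v$ for each vertex~$v$. A \emph{representation} assigns to each~$v$ a segment of length~$\ell_v$, its \emph{stick}, that starts at a \emph{foot} on the line $y=-x$. It goes up if $v\in A$ and to the right if $v\in B$. Two sticks must meet if and only if their vertices are adjacent. The task is to decide whether $G$ has a representation.
\end{definition}

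\begin{definition}[\fixA/\fixAB]
In \fixA, the feet of~$A$ must also appear in a given order~$\sigma_A$. In \fixAB, the feet of~$A$ and of~$B$ must appear in given orders~$\sigma_A$ and~$\sigma_B$.
\end{definition}

Chaplick et al.\ proved that all three problems are NP-complete. For \fix, three lengths suffice in their reduction, but these depend on the size of the instance. They also solved \fixAB in polynomial time for graphs without isolated vertices. They left three questions on prescribed lengths open. What is the complexity of \fix with two lengths? Does it remain hard if the lengths are bounded? And, as asked by Rz\k{a}\.zewski, is \fixAB fixed-parameter tractable in the number of isolated vertices?

\paragraph{Our Contribution.}
We answer the first two questions by classifying all sets of lengths.

\begin{thm}\label{thm:main}
Let $\Lambda$ be a nonempty set of positive rationals, and restrict \fix, \fixA, and \fixAB to instances whose lengths lie in~$\Lambda$. If $\Lambda\subseteq\{qc,(q+1)c\}$ for a positive integer~$q$ and a rational $c>0$, then all three problems can be solved in polynomial time. Otherwise all three are NP-complete, the first two even for connected graphs.
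\end{thm}

Thus any three fixed lengths are hard, and for two lengths the complexity is not monotone in their ratio: $\{2,3\}$ and $\{1,2\}$ are easy, but $\{3,5\}$ is hard. The algorithm is in Section~\ref{sec:alg} and the reduction in Section~\ref{sec:hard}. In Section~\ref{sec:w1}, we answer the third question in the negative, unless $\mathrm{FPT}=\mathrm{W[1]}$. Table~\ref{tab} summarizes the results.

Two ideas come from~\cite{CKL}: describing representations by difference constraints, and encoding a choice by the position of an isolated stick. Our algorithm also uses the region equivalence of Alur and Dill~\cite{AD} from the theory of timed automata.

\begin{table}[tb]
\centering
\caption{Old and new results for prescribed lengths. NPC stands for NP-complete, and $k$ is the number of isolated vertices.}
\label{tab}
\small
\begin{tabular}{@{}llll@{}}
\toprule
lengths & given orders & old & new\\
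\midrule
two, in ratio $q:(q+1)$ & none, $A$, or both & unknown & polynomial [Thm.~\ref{thm:alg}]\\
two, in any other fixed ratio & none, $A$, or both & unknown & NPC [Thm.~\ref{thm:hard}]\\
any three fixed lengths & none, $A$, or both & unknown & NPC [Thm.~\ref{thm:hard}]\\
three, depending on the input & none & NPC \cite{CKL} & \\
unrestricted & both & XP in $k$ \cite{CKL} & W[1]-hard in $k$ [Thm.~\ref{thm:w1}]\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Notation.}
Let $V=A\cup B$ and $n=|V|$. We call the vertices in~$A$ \emph{verticals} and those in~$B$ \emph{horizontals}. We scale all lengths to integers. A representation is given by the x-coordinates~$x_v$, also written $x(v)$, of the feet. We write $u\prec v$, and say that $u$ is left of~$v$, if $x_u<x_v$. The \emph{tip} of a horizontal~$b$ is the number $x_b+\ell_b$. Sticks $a\in A$ and $b\in B$ meet if and only if
\begin{equation}\label{eq:meet}
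0\le x_a-x_b\le\min\{\ell_a,\ell_b\}.
\end{equation}
A representation is \emph{generic} if no two feet differ by an integer. We may always assume this. Indeed, multiply all coordinates by $1-\varepsilon$ and add~$\delta$ to those of~$A$, where $0<\delta\ll\varepsilon\ll1$. This preserves the graph and the orders, and it makes~\eqref{eq:meet} strict for all edges. Then perturb.

The \emph{pattern} of a representation specifies, for all $a\in A$ and $b\in B$, whether $b\prec a$. For a fixed pattern, all requirements are strict difference constraints $x_u-x_v<\gamma$. Such a system is solvable if and only if every cycle in its weighted constraint digraph has positive weight, which can be tested in polynomial time. Hence, as shown in~\cite{CKL}, all three problems are in~NP.

\section{Sticks of Two Consecutive Lengths}\label{sec:alg}

In this section, every stick is \emph{short}, of length~$q$, or \emph{long}, of length~$q+1$. We treat the three problems together.

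\paragraph{Overview.}
We cut a representation wherever only edges between long sticks cross. The pattern between two consecutive cuts is easy to reconstruct (Section~\ref{sec:blocks}), and there are only polynomially many candidates for a cut (Section~\ref{sec:cuts}). The horizontals whose edges cross a cut have their feet in an interval of length less than~1. Therefore, only their order matters for what comes later, which allows for dynamic programming (Section~\ref{sec:dp}).

\paragraph{Preprocessing.}
A simple cycle in a constraint digraph has weight $iq+j$ for integers $i,j$ with $|j|\le n$. Its sign is the same for all $q>n$, so we may assume that $q\le n+1$. Gaps between consecutive feet that exceed $q+2$ can be shortened by an integer, so we consider only representations of width less than $n(q+2)$.

Two vertices are \emph{twins} if they have the same direction, length, and neighborhood. If $\sigma_B$ is not given, we delete the isolated horizontals and keep only one horizontal of each class of twins. If $\sigma_A$ is not given either, we do the same for the verticals and treat each connected component separately. This does not change the answer: a deleted twin can be placed next to its partner, and isolated sticks and other components can be placed far away.

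\subsection{Blocks}\label{sec:blocks}

Fix a generic representation. A pair $(b,a)\in B\times A$ is \emph{close} if $0<x_a-x_b<q$. Close pairs are edges. A \emph{prefix} is a set of the form $\{v: x_v<z\}$. It is \emph{thin} if no close pair has exactly one vertex in it. Let $\emptyset=S_0\subset S_1\subset\dots\subset S_r=V$ be the thin prefixes. We call the sets $S_i\setminus S_{i-1}$ \emph{blocks}. Every close pair lies within a block.

\begin{lem}\label{lem:block}
Given $G$, a block~$M$, and the first and the last vertex of~$M$, we can compute the pattern on~$M$ in polynomial time.
\end{lem}

\begin{proof}
Assume that $|M|\ge2$. If $v\in M$ is not the first vertex, then the prefix of all vertices left of~$v$ is not thin. Hence the last horizontal of~$M$ left of~$v$ and the first vertical of~$M$ not left of~$v$ exist and form a close pair. In particular, $M$ starts with a horizontal and ends with a vertical~$a^*$. Moreover, the following hold within~$M$.
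\begin{enumerate}[label=(\alph*),nosep]
\item Every vertical is adjacent to the last horizontal left of it.
\item Consecutive horizontals $b\prec b'$ are both adjacent to the first vertical right of~$b'$.
\end{enumerate}
For $a\in A\cap M$, let $D(a)$ be the set of horizontals of~$M$ left of~$a$. We have to compute these sets.

Let $T$ be an initial segment of $B\cap M$ with respect to~$\prec$. Suppose that $T\subseteq D(a)$ and that $a$ has a neighbor $b_0\in T$. We claim that a horizontal $b\in M$ is right of~$a$ if and only if $G[M]-(T\cup N(a))$ contains a path from~$b$ to~$a^*$.

If $a\prec b$, then (a) and (b) yield a path from~$b$ to~$a^*$ all of whose vertices are right of~$a$. It avoids $T\cup N(a)$. Conversely, suppose that $b\prec a$ and that such a path exists. It avoids~$a$, so it contains an edge $b'a'$ with $b'\prec a\prec a'$. Since $b'\notin T$, we have $b_0\prec b'$. Now $x_a-x_{b'}<x_{a'}-x_{b'}<\ell_{b'}$ and $x_a-x_{b'}<x_a-x_{b_0}<\ell_a$. Hence $b'\in N(a)$, a contradiction.

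We maintain an initial segment~$T$ such that $D(a)$ is known whenever $D(a)\subsetneq T$. Initially, $T$ consists of the first vertex. In each round, we use the claim to compute all unknown sets~$D(a)$ for which $a$ has a neighbor in~$T$. By~(a), we now know all sets equal to~$T$, so we are done if $T=B\cap M$. Otherwise, let $a'$ be the first vertical right of the first horizontal of~$M$ not in~$T$. By~(b), we know $D(a')$, and it is the smallest known set that properly contains~$T$. We replace $T$ by this set, which restores the invariant.
\end{proof}

\subsection{Thin Prefixes}\label{sec:cuts}

For $S\subseteq V$, let $W(S)$ be the set of vertices in~$S$ that have a neighbor outside~$S$.

\begin{lem}\label{lem:cuts}
For every thin prefix~$S$ of a generic representation, the feet of $W(S)$ lie in an interval of length less than~$1$. In polynomial time, we can compute a list that contains each such~$S$, of every generic representation, together with the left-to-right order of~$W(S)$.
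\end{lem}

\begin{proof}
Let $W=W(S)$, and suppose that $W\ne\emptyset$. An edge that leaves~$S$ has its horizontal in~$S$ and is not close, so both of its sticks are long. Let $a^-$ and~$a^+$ be the first and the last vertex outside~$S$ with a neighbor in~$S$. Every $w\in W$ is adjacent to~$a^-$, so $q<x_{a^-}-x_w<q+1$. This proves the first statement.

If both orders are given, then $S$ is the union of an initial segment of~$\sigma_A$ and one of~$\sigma_B$, and $\sigma_B$ orders~$W$. So assume that $\sigma_B$ is not given. Then $B$ contains no twins. We show that a constant number of vertices determine~$W$, its order, and~$S$. The list is obtained by trying all choices of these vertices.

Let $w^*$ be the last vertex of~$W$. Consider the last vertical left of~$w^*$, the first short vertical right of~$w^*$, and the first long vertical right of~$w^*$. Let $Z$ consist of those of the three that exist and lie in~$S$. If $w\in W$ has a neighbor $a\in S$, then it has one in~$Z$. Indeed, if $a\prec w^*$, then the last vertical left of~$w^*$ lies between $w$ and~$w^*$ and is close to~$w$. If $w^*\prec a$, then $w$ meets the first vertical of length~$\ell_a$ right of~$w^*$. Let
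\[
W'=\{b\in N(a^-) : b\text{ is long, and } b\text{ has a neighbor in }Z\text{ or } b\notin N(a^+)\}.
\]
A long neighbor of~$a^-$ outside~$S$ has no neighbor in~$S$ and meets~$a^+$. Hence $W'\subseteq W$. A vertex of $W\setminus W'$ has no neighbor in~$S$ and meets both $a^-$ and~$a^+$. So its neighbors are exactly the long verticals from~$a^-$ to~$a^+$. As there are no twins, $|W\setminus W'|\le1$. Thus six vertices determine~$W$.

A vertical meets the long horizontals whose feet lie in an interval of length at least~$1$. So its neighbors in~$W$ form an initial or a final segment of~$W$. Consequently, the symmetric difference of $N(w)$ and $N(w^*)$ grows as $w$ moves to the left through~$W$. It grows strictly since there are no twins. Hence $w^*$ determines the order of~$W$.

It remains to find~$S$. If $\sigma_A$ is given, then $S\cap A$ is an initial segment of~$\sigma_A$. Since no horizontal is isolated, $S\cap B=W\cup N(S\cap A)$; this also holds if $W=\emptyset$. If no order is given, then $G$ is connected and has no twins. If $W=\emptyset$, then $S$ is $\emptyset$ or~$V$. Otherwise, we apply the above argument to the mirror image, in which all coordinates are negated and $A$ and~$B$ are exchanged. It shows that six vertices determine $W(V\setminus S)$. After we delete all edges between $W$ and $W(V\setminus S)$, the set~$S$ is the union of the components that meet~$W$.
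\end{proof}

\subsection{Combining the Blocks}\label{sec:dp}

The \emph{type} of a generic placement~$x$ of a vertex set~$F$ is the family of integers $\lfloor x_u-x_v\rfloor$ for $u,v\in F$. The following is the region equivalence of~\cite{AD} in our setting.

\begin{lem}\label{lem:type}
Let $x$ be a generic placement of~$F$, and let $y$ be a generic representation of a graph whose vertex set contains~$F$. If $x$ and~$y$ have the same type on~$F$, then this graph has a generic representation that agrees with~$x$ on~$F$ and orders all feet as $y$ does.
\end{lem}

\begin{proof}
Translate $x$ and~$y$ so that some vertex of~$F$ is at~$0$ in both. The type determines the integer parts of the coordinates on~$F$ and the order of their fractional parts. By interpolation, there is an increasing bijection $\varphi\colon\mathbb R\to\mathbb R$ with $\varphi(t+1)=\varphi(t)+1$ and $\varphi(y_v)=x_v$ for $v\in F$. This map preserves how any difference compares with any integer. So $\varphi\circ y$ is as required.
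\end{proof}

\paragraph{States.}
The \emph{kind} of a stick consists of its direction and its length; there are four kinds. A \emph{state} is a triple $(S,F,\tau)$ of the following form.
\begin{itemize}[nosep]
\item The set $S$, with an order of $W(S)$, is in the list of Lemma~\ref{lem:cuts}. It meets each given order in an initial segment.
\item The set $F$ consists of $W(S)$ and at most one vertex of each kind from $S\setminus W(S)$.
\item $\tau$ is the type of a generic placement of~$F$ of width less than $n(q+2)$ in which $W(S)$ has the listed order and width less than~$1$.
\end{itemize}
The order of $W(S)$ fixes $\tau$ on~$W(S)$. Each of the at most four other vertices of~$F$ has $O(n^2q)$ possible positions relative to the integer translates of the vertices placed before it. So we can list all states in polynomial time.

\paragraph{Transitions.}
Consider states $(S,F,\tau)$ and $(S',F',\tau')$ with $S\subsetneq S'$ and $F'\subseteq F\cup M$, where $M=S'\setminus S$. We search for a generic representation~$y$ of $G[F\cup M]$ that respects the given orders and has these properties:
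\begin{enumerate}[label=(T\arabic*),nosep]
\item all of $F$ is left of all of $M$;
\item $y$ has type $\tau$ on~$F$ and type $\tau'$ on~$F'$;
\item each vertex of $(F\cup M)\setminus F'$ is left of the vertex of its kind in $F'\setminus W(S')$, which must exist.
\end{enumerate}
To this end, we try all choices of the first and the last vertex of~$M$ and run the procedure of Lemma~\ref{lem:block}. We discard a choice if the procedure gets stuck. Otherwise, its output and~$\tau$, together with~(T1), fix the pattern on $F\cup M$. All requirements are now strict difference constraints. If one of these systems is solvable, we add an arc from the first state to the second. We accept if some state with $S=V$ is reachable from the state with $S=\emptyset$.

\paragraph{Correctness.}
Suppose that $G$ has a generic representation~$x$ that respects the given orders. For each thin prefix~$S$, let $F$ consist of $W(S)$ and the last vertex of each kind in $S\setminus W(S)$, and let $\tau$ be the type of~$x$ on~$F$. This is a state by Lemma~\ref{lem:cuts}. For consecutive thin prefixes $S\subset S'$, we have $S\setminus W(S)\subseteq S'\setminus W(S')$, which implies that $F'\subseteq F\cup M$. The restriction of~$x$ satisfies (T1)--(T3), and its pattern is among those that we try, by Lemma~\ref{lem:block}. Hence we accept.

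For the converse, we show by induction that every reachable state $(S,F,\tau)$ satisfies the following invariant.
\begin{itemize}
\item[(I)] There is a generic representation $x$ of $G[S]$ that respects the given orders, has type~$\tau$ on~$F$, and places each vertex of $S\setminus F$ left of a vertex of the same kind in $F\setminus W(S)$.
\end{itemize}
This is trivial for $S=\emptyset$. Consider an arc to $(S',F',\tau')$, witnessed by~$y$. By Lemma~\ref{lem:type}, we may assume that $y$ agrees with~$x$ on~$F$. We combine the two placements. By (I) and~(T1), all of~$S$ is left of all of~$M$, so the given orders are respected.

Only pairs $u\in S\setminus F$ and $v\in M$ remain to be checked. They are not adjacent, since $u\notin W(S)$. Their sticks could meet only if $u\in B$ and $v\in A$. In this case, there is a horizontal $f\in F\setminus W(S)$ with $\ell_f=\ell_u$ and $u\prec f\prec v$. As $f$ is not adjacent to~$v$, we have $x_v-x_u>x_v-x_f>\min\{\ell_u,\ell_v\}$. So $u$ and~$v$ do not meet. After a small perturbation, we have a generic representation of $G[S']$.

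The last part of~(I) holds for $(F\cup M)\setminus F'$ by~(T3). A vertex of $S\setminus F$ is left of some $f\in F\setminus W(S)$ of the same kind. Either $f\in F'\setminus W(S')$, or (T3) applies to~$f$. This establishes~(I) for the new state. For $S=V$, the invariant yields a representation of~$G$.

\paragraph{Running time.}
For each of the polynomially many pairs of states, we solve $O(n^2)$ systems of difference constraints. Since $q\le n+1$, we obtain the following.

\begin{thm}\label{thm:alg}
\fix, \fixA, and \fixAB with lengths in $\{q,q+1\}$ can be solved in polynomial time, even if the integer~$q$ is part of the input.
\end{thm}

\section{All Other Sets of Lengths}\label{sec:hard}

Suppose that $\Lambda$ is not of the form required for the algorithm in Theorem~\ref{thm:main}. Then it has a subset of size two or three that scales to a set of integers with greatest common divisor~$1$ whose extremes differ by at least~$2$. So the following theorem completes the proof of Theorem~\ref{thm:main}.

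\begin{thm}\label{thm:hard}
Let $\Lambda$ be a finite set of positive integers with $\gcd\Lambda=1$ and $\max\Lambda-\min\Lambda\ge2$. Then \fix, \fixA, and \fixAB with lengths in~$\Lambda$ are NP-complete. The first two remain so for connected graphs.
\end{thm}

Let $q=\min\Lambda$, $p=\max\Lambda$, and $d=p-q$. We call sticks of length~$p$ \emph{long}. The residues $0$, $1$, and~$d$ are distinct modulo~$p$.

We reduce from \textsf{PLANAR-3-SAT}~\cite{Lich}. Here, one has to decide the satisfiability of a CNF formula~$\Phi$ whose variable--clause incidence graph is planar. This is NP-hard even if each clause contains exactly three distinct variables~\cite{Mans}. We refer to the $N$ vertices of the incidence graph as \emph{nodes} and to its $m$ edges as \emph{links}. We assume that every variable occurs in~$\Phi$.

We build groups of sticks that behave like rigid bodies. Each body~$P$ can be shifted by an amount~$\xi(P)$. Each link gets a gadget that enforces one of two inequalities between such shifts.

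\subsection{The Layout}

In polynomial time, one can draw a planar graph such that its vertices are disjoint horizontal bars, and each edge is a vertical segment that joins its two bars and meets no other bar~\cite{RT,TT}. Take such a drawing of the incidence graph. After extending the bars slightly and perturbing, the bars have distinct heights and the links have distinct x-coordinates.

Number the links $1,\dots,m$ from left to right. Give the nodes the \emph{offsets} $\frac1{4N},\frac2{4N},\dots,\frac14$ from bottom to top, and denote the offset of~$w$ by~$c_w$. Let $\alpha_j<\beta_j$ be the offsets of the two ends of link~$j$. A node is \emph{alive} at~$j$ if $j$ lies between its first and its last link, inclusively. By the choice of the drawing, no node that is alive at~$j$ has an offset strictly between $\alpha_j$ and~$\beta_j$.

We partition $\Z$ into \emph{rows}, where row~$k$ is $\{kp,\dots,kp+p-1\}$. We describe a subset of a row by its residues modulo~$p$. A \emph{body} is a finite subset of~$\Z$ that is connected if we join any two of its elements whose difference lies in~$\Lambda$.

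\begin{lem}\label{lem:layout}
In polynomial time, we can assign two bodies $P_v^-,P_v^+$ to each variable~$v$ and three bodies to each clause, all within rows $11,\dots,12m+10$, such that the following hold for every node~$w$.
\begin{enumerate}[label=(B\arabic*),nosep]
\item Different bodies of~$w$ are disjoint and contain no two points at distance~$p$.
\item If $w$ is not alive at~$j$, then its bodies avoid rows $12j-1,12j,12j+1$. Otherwise, they occupy exactly the following residues.
\[
\begin{array}{l|cccc}
 & c_w<\alpha_j & c_w=\alpha_j & c_w=\beta_j & c_w>\beta_j\\ \hline
\text{row }12j-1 & \{1,d\} & \{1,d\} & \{0,1\} & \{0,1\}\\
\text{row }12j   & \{1,d\} & \{1,d\} & \{0,1,d\} & \{0,1\}\\
\text{row }12j+1 & \{1,d\} & \{0,1,d\} & \{0,1,d\} & \{0,1\}
\end{array}
\]
\item If $w$ is an end of link~$j$, let $P$ and~$P'$ be its bodies at residues $d$ and~$0$ of row $12j+1$, respectively, and let $I(w,j)$ be the formal inequality $\xi(P)<\xi(P')$. For a variable~$v$, the inequality $I(v,j)$ is $\xi(P_v^-)<\xi(P_v^+)$ if the occurrence is positive, and the reverse if it is negative. For a clause, the three inequalities form a directed cycle on its three bodies.
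\end{enumerate}
\end{lem}

\begin{proof}
Let $w$ be alive at~$j$. Put $o=0$ if $c_w\ge\beta_j$, and $o=d$ otherwise. Two bodies of~$w$ run through rows $12j-1,12j,12j+1$, one at residue~$1$ and one at residue~$o$. We show below that we can choose, for each~$j$, which body is where.

If $w$ is an end of link~$j$, then (B2) demands one extra residue. Normally, we give it to the body at residue~$1$. Our free choice then allows us to obtain either inequality between the two bodies. The only exception is the second link of a clause. Up to this link, the clause has bodies $Q_1$ and~$Q_2$. We put $Q_1$ at residue~$1$ and $Q_2$ at residue~$o$, let $Q_2$ end in row $12j+1$, and start a new body~$Q_3$ at the extra residue. This gives an inequality between $Q_2$ and~$Q_3$. We orient the inequality between $Q_1$ and~$Q_2$ at the first link, and that between $Q_1$ and~$Q_3$ at the third, so as to complete a cycle. Thus (B3) holds.

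It remains to fill rows $12j+2,\dots,12j+10$. In row $12j+1$, the two bodies that continue occupy residue sets $R\ni1$ and~$\{s\}$. Suppose that they must arrive in row $12j+11$ at distinct residues $r'$ and~$s'$, respectively. If $j$ is the last link of~$w$, choose $r'\neq s'$ arbitrarily and let the bodies end in row $12j+10$. As $p\ge3$, there is a residue $r\notin\{s,s'\}$. We use the following residues.
\[
\begin{array}{l|cccccc}
\text{row }12j+{} & 2 & 3,4 & 5 & 6,7 & 8 & 9,10\\ \hline
\text{first body} & R & \Z_p\setminus\{s\} & \{r\} & \{r\} & \{r\} & \Z_p\setminus\{s'\}\\
\text{second body} & \{s\} & \{s\} & \{s\} & \Z_p\setminus\{r\} & \{s'\} & \{s'\}
\end{array}
\]
No residue belongs to different bodies in the same row or in consecutive rows. This gives~(B1).

For connectivity, consider the graph on~$\Z_p$ that joins $t$ to $t+\lambda$ for each $\lambda\in\Lambda$. It is connected because $\gcd\Lambda=1$. It is also vertex-transitive, so it has no cut vertex. Hence, two consecutive rows with one residue removed form a connected set. Every other point of a body is joined to such a pair of rows, or lies in a run at a single residue that is joined to one, by steps of length~$p$ within the body. The same steps join consecutive such pairs of rows of a body. So each body is connected.
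\end{proof}

We add one more body, the \emph{backbone} $\{0,p,2p,\dots,(12m+11)p\}$, with offset~$1/2$. For each body~$P$ with offset~$c$ and each $y\in P$, we call the number $y+c$ a \emph{site} of~$P$, lying in the row of~$y$. Different bodies have different sites. For link~$j$, let $z=12jp$, $\alpha=\alpha_j$, $\beta=\beta_j$, and
\begin{equation}\label{eq:sites}
s_1=z+\alpha-q,\qquad s_2=z+\beta,\qquad s_3=z+\beta+d,\qquad s_4=z+\alpha+p.
\end{equation}
By~(B2) and $d\ge2$, the last site of row $12j-1$ is~$s_1$, the first and the last site of row~$12j$ are $s_2$ and~$s_3$, and the first site of row $12j+1$ is~$s_4$. Write $\xi_i$ for $\xi(P)$, where $P$ is the body with site~$s_i$. By (B1) and~(B2), the two inequalities of link~$j$ are
\begin{equation}\label{eq:link}
\xi_1<\xi_4\quad\text{(for the end with offset $\alpha$)},\qquad
\xi_3<\xi_2\quad\text{(for the end with offset $\beta$)}.
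\end{equation}

\subsection{The Gadgets}

\paragraph{Site sticks.}
Let $h$ be the largest size of a body, and let $K=2h+1$. A site~$s$ of a body~$P$ receives long verticals $a_s^1,\dots,a_s^K$. For $\lambda=p$, and for each other $\lambda\in\Lambda$ such that $s+\lambda$ is a site of~$P$, it also receives horizontals $b_{s,\lambda}^1,\dots,b_{s,\lambda}^K$ of length~$\lambda$. We abbreviate $b_{s,p}^i$ by~$b_s^i$.

Let $\eta=1/(20N)$ and $\varepsilon=\eta/(5K)$. Given shifts $\xi(P)\in\{0,\eta,2\eta\}$, the \emph{standard placement} is
\[
x(a_s^i)=s+\xi(P)+2i\varepsilon,\qquad
x(b_{s,\lambda}^i)=s+\xi(P)+\Bigl(2i-1+\frac{\lambda}{2p}\Bigr)\varepsilon .
\]
The feet of site~$s$ lie between $s+\xi(P)$ and $s+\xi(P)+\eta/2$. Distinct offsets differ by at least~$5\eta$ modulo~$1$. Moreover, if site~$s$ has a horizontal of length~$\lambda$ and $s+\lambda$ is a site, then both sites belong to the same body; for $\lambda=p$ this is~(B1). Hence neither the order of the feet nor the intersections depend on the shifts. We make two site sticks adjacent if they meet in the standard placement.

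\paragraph{Link gadgets.}
Each link~$j$ receives a vertical~$f_j$ of length~$q$ and two long horizontals $g_j$ and~$e_j$. Both horizontals are adjacent to all site verticals of row~$12j$, and $e_j$ is also adjacent to~$f_j$. There are no other edges.

Let $G$ be the resulting graph, and let $G^-$ be~$G$ without the vertices~$e_j$. We order the site sticks as in the standard placement. Inserting each~$f_j$ between rows $12j-1$ and~$12j$ gives~$\sigma_A$. Inserting each~$g_j$ at the same place gives an order~$\sigma_B$ for~$G^-$. Our instances are $G$ for \fix, $(G,\sigma_A)$ for \fixA, and $(G^-,\sigma_A,\sigma_B)$ for \fixAB. They can be built in polynomial time.

\subsection{Correctness}

\begin{lem}\label{lem:yes}
If $\Phi$ is satisfiable, then all three instances have a representation.
\end{lem}

\begin{proof}
Fix a satisfying assignment. For a true variable~$v$, set $\xi(P_v^-)=0$ and $\xi(P_v^+)=\eta$; for a false one, exchange these values. For each clause, choose a link with a true literal. Give the three bodies of the clause the shifts $0,\eta,2\eta$ so that the inequalities of the other two links hold. The backbone gets shift~$0$. Now every link satisfies at least one of the inequalities~\eqref{eq:link}.

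We use the standard placement for the site sticks. For link~$j$, we set
\begin{align*}
x(f_j)&=z+\alpha+\xi_1+0.6\eta, & x(g_j)&=z+\alpha+\xi_1+0.8\eta && \text{if }\xi_1<\xi_4,\\
x(f_j)&=z+\beta+\xi_3+0.8\eta, & x(g_j)&=z+\beta-q+\xi_3+0.6\eta && \text{otherwise.}
\end{align*}
In the first case $f_j\prec g_j$, and in the second $x(f_j)-x(g_j)>q$. So these two sticks do not meet. In both cases, the points $x(f_j)-q$, $x(f_j)$, and $x(g_j)$ lie strictly between the feet of~$s_1$ and those of~$s_2$. The tip of~$g_j$ lies strictly between the feet of~$s_3$ and those of~$s_4$. Hence $f_j$ meets no site stick, $g_j$ meets exactly its neighbors, and both orders are respected.

For~$G$, we put $e_j$ at $z-q/2$. Since $\beta+3\eta<1/2\le q/2$, its foot and tip lie in the same gaps between sites as those of~$g_j$, and $0<x(f_j)-x(e_j)<q$.
\end{proof}

\begin{lem}\label{lem:order}
The graph $G$ is connected. In every representation of~$G$, the site verticals appear in the standard order or in its reverse.
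\end{lem}

\begin{proof}
Let $a_1,a_2,\dots$ be the site verticals in the standard order. If $a_i=a_s^t$, let $b_i=b_s^t$. Then $b_i$ is adjacent to~$a_i$ but to no earlier site vertical. It is also adjacent to~$a_{i+1}$, if that exists. Indeed, consecutive sites have distance less than~$p$, unless both belong to the backbone, in which case $b_s^K$ meets $a_{s+p}^1$. Every horizontal is adjacent to a site vertical, and $f_j$ is adjacent to~$e_j$. So $G$ is connected.

Consider $a_{i-1}$, $a_i$, and $a_{i+1}$ in any representation. The stick~$b_i$ shows that $a_{i-1}$ is not the middle one. Suppose that $a_{i+1}$ is. Since $b_{i+1}$ meets $a_{i+1}$ but neither of the other two, these have distance greater than~$p$. But both meet~$b_{i-1}$, a contradiction. Hence $a_i$ is the middle one for all~$i$.
\end{proof}

\begin{lem}\label{lem:no}
If one of the three instances has a representation, then $\Phi$ is satisfiable.
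\end{lem}

\begin{proof}
Take a generic representation~$x$. We use only intersections and non-intersections of pairs in which at least one stick is long. For such a pair, the substitution
\[
x_a\mapsto\ell_a-p-x_a,\qquad x_b\mapsto-\ell_b-x_b
\]
turns $x_a-x_b$ into $\min\{\ell_a,\ell_b\}-(x_a-x_b)$, so it preserves~\eqref{eq:meet}. It also reverses the order of the site verticals. By Lemma~\ref{lem:order} for~$G$, and by~$\sigma_A$ for~$G^-$, we may therefore assume that the site verticals are in the standard order.

A horizontal meets exactly the site verticals whose feet lie between its foot and its tip, and it meets at least one. So its foot and its tip lie in the same gaps between site verticals as in the standard placement. For $g_j$ and~$e_j$, these are the gaps around row~$12j$.

We first show that the bodies are rigid. Let $u_s^i=x(a_s^i)-s$, which increases with~$i$. Let $s$ and $s'=s+\lambda$ be sites of the same body, where $\lambda\in\Lambda$. For $i\ge2$, the foot of $b_{s,\lambda}^i$ lies between $a_s^{i-1}$ and~$a_s^i$, and its tip lies between $a_{s'}^{i-1}$ and~$a_{s'}^i$. Therefore
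\[
u_s^{i-1}<u_{s'}^i\qquad\text{and}\qquad u_{s'}^{i-1}<u_s^i .
\]
For each body~$P$, fix a site~$s_0$ and define $\xi(P)=u_{s_0}^{h+1}$. Any site~$s$ of~$P$ can be reached from~$s_0$ in at most $h-1$ steps, so $u_s^2\le\xi(P)\le u_s^{K-1}$. It follows that
\begin{equation}\label{eq:rigid}
x(a_s^1)<x(b_s^2)<s+\xi(P)<x(b_s^K)<x(a_s^K).
\end{equation}

Now consider link~$j$. We claim that $x(b_{s_1}^K)+q<x(f_j)<x(b_{s_2}^2)$. In~$G$, the foot of~$e_j$ lies between $a_{s_1}^K$ and~$a_{s_2}^1$, and hence between $b_{s_1}^K$ and~$b_{s_2}^2$. The interval $[x(f_j)-q,x(f_j)]$ contains the foot of~$e_j$ but neither of the feet of these two horizontals, which gives the claim. In~$G^-$, the order~$\sigma_A$ places~$f_j$ between $a_{s_1}^K$ and~$a_{s_2}^1$. The claim follows since $f_j$ does not meet~$b_{s_1}^K$.

The tip of~$g_j$ lies between $a_{s_3}^K$ and~$a_{s_4}^1$. With \eqref{eq:sites} and~\eqref{eq:rigid}, we obtain
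\[
z+\alpha+\xi_1<x(f_j)<z+\beta+\xi_2,\qquad
z+\beta-q+\xi_3<x(g_j)<z+\alpha+\xi_4 .
\]
Since $f_j$ and~$g_j$ do not meet, either $x(f_j)<x(g_j)$ or $x(g_j)+q<x(f_j)$. In the first case $\xi_1<\xi_4$, and in the second $\xi_3<\xi_2$. So every link satisfies one of its two inequalities.

Set a variable~$v$ to true if and only if $\xi(P_v^-)<\xi(P_v^+)$. The three inequalities of a clause form a cycle, so one of them fails. At that link, the inequality of the variable holds. By~(B3), the corresponding literal is true.
\end{proof}

Lemmas~\ref{lem:yes}--\ref{lem:no} prove Theorem~\ref{thm:hard}.

\section{Few Isolated Vertices}\label{sec:w1}

With $k$ isolated vertices, \fixAB can be solved in time $n^{O(k)}$ by trying all positions of these vertices in the order of the others~\cite{CKL}. We show that this is essentially optimal if the lengths are unrestricted.

We reduce from \textsf{MULTICOLORED-INDEPENDENT-SET}. Here, one is given a graph~$H$ whose vertices are partitioned into $k$ nonempty classes, and one seeks an independent set with a vertex from each class. We may assume that no edge lies within a class. The problem is W[1]-hard in~$k$. Under the Exponential Time Hypothesis (ETH), it cannot be solved in time $\psi(k)\,|V(H)|^{o(k)}$ for any computable function~$\psi$ \cite[Chapters 13 and~14]{Cygan}.

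\begin{thm}\label{thm:w1}
\fixAB is W[1]-hard when parameterized by the number~$k$ of isolated vertices. Under ETH, it cannot be solved in time $\psi(k)\,n^{o(k)}$ for any computable function~$\psi$, even if the lengths are integers bounded by a polynomial in~$n$.
\end{thm}

\begin{proof}
We use $k$ isolated verticals of length~$2$. All other verticals, which we call \emph{posts}, are longer than every horizontal. So a horizontal meets exactly the posts between its foot and its tip. We specify its neighbors by saying between which posts its foot and its tip lie.

For each class $\{w_1,\dots,w_r\}$, we reserve an interval $[g,g+r+3]$ with $g\in\Z$; these intervals are pairwise disjoint. We create horizontals $b_0,\dots,b_r$, posts $e$ and~$e'$, and an isolated vertical~$f$. The given orders contain $b_0,\dots,b_r$ and $e,f,e'$ consecutively, and they list the classes as their intervals appear. The foot of~$b_0$ lies before~$e$, the feet of $b_1,\dots,b_{r-1}$ lie between $e$ and~$e'$, and the foot of~$b_r$ lies after~$e'$.

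For each~$b_i$, we reserve its own multiple~$t$ of~$4$, at least two units to the right of all the intervals. We create three posts with \emph{nominal positions} $t-1$, $t$, and $t+1$. These posts follow the previous verticals in~$\sigma_A$, sorted by nominal position. The stick~$b_i$ has length $t-(g+i+1)$, and its tip lies between the posts at $t$ and~$t+1$. If $i<r$, we call the post at~$t$ $u_{w_{i+1}}$. If $i>0$, we call the post at~$t+1$ $v_{w_i}$. Thus every vertex~$w$ of~$H$ has two posts $u_w$ and~$v_w$. Given a representation, let $\delta(\cdot)$ be the actual position of a post minus its nominal position.

For each ordered pair $(w,w')$ of adjacent vertices of~$H$, we add a horizontal whose length is the nominal distance between $v_w$ and~$u_{w'}$. One of its ends lies directly after~$v_w$, and the other directly before~$u_{w'}$. Whichever of the two posts comes first, this stick enforces
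\begin{equation}\label{eq:edge}
\delta(v_w)<\delta(u_{w'}).
\end{equation}
It is not isolated, since an unnamed post lies between the two. These horizontals come last in~$\sigma_B$, in the order of their feet, with ties broken arbitrarily. Finally, we add a horizontal that comes first in~$\sigma_B$, meets all posts, and is long enough to start far to the left and end far to the right. Exactly $k$ vertices are isolated, and the size and all lengths are polynomial in~$|V(H)|$.

Suppose that there is a generic representation. As every horizontal meets a post, its ends lie between the specified posts. For each class, $b_0\prec e\prec f\prec e'\prec b_r$, so $b_{i-1}\prec f\prec b_i$ for some~$i$. We select~$w_i$. Since $f$ is isolated, $x(b_{i-1})+2<x(b_i)$. The tips of these two horizontals give
\[
x(b_{i-1})>g+i+\delta(u_{w_i}),\qquad x(b_i)<g+i+2+\delta(v_{w_i}).
\]
Hence $\delta(u_w)<\delta(v_w)$ for every selected~$w$. If two selected vertices $w$ and~$w'$ were adjacent, then \eqref{eq:edge} would give $\delta(u_w)<\delta(v_w)<\delta(u_{w'})<\delta(v_{w'})<\delta(u_w)$. So the selected vertices are independent.

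Conversely, take an independent set with one selected vertex per class. Let $(\delta(u_w),\delta(v_w))$ be $(0.1,0.2)$ if $w$ is selected and $(0.3,0)$ otherwise. The unnamed posts stay at their nominal positions. Then all inequalities~\eqref{eq:edge} hold. So we can place the corresponding horizontals with their feet very close to the appropriate posts, in the order~$\sigma_B$. If $w_i$ is selected in a class, we set
\[
x(b_j)=\begin{cases} g+j+1+\delta(u_{w_{j+1}})+\varepsilon & \text{for } j<i,\\
g+j+2+\delta(v_{w_j})-\varepsilon & \text{for } j\ge i,\end{cases}
\]
where $\varepsilon=0.01$. We put $e$ at $x(b_0)+\varepsilon$, $e'$ at $x(b_r)-\varepsilon$, and $f$ at $x(b_i)-2\varepsilon$. All feet and tips lie as specified, and $x(f)-x(b_{i-1})=2.1-4\varepsilon>2$. Thus we have a representation.
\end{proof}

\section{Open Problems}

The algorithm of Section~\ref{sec:alg} guesses many vertices, and the degree of its running time is large. Is there a near-linear algorithm, at least for lengths~$1$ and~$2$?

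Theorem~\ref{thm:w1} uses an unbounded number of lengths. For which fixed sets~$\Lambda$ is \fixAB fixed-parameter tractable in the number of isolated vertices?

Finally, we have assumed that each vertex comes with its length. What is the complexity of recognition if only the set~$\Lambda$ is given, and the lengths of the individual sticks may be chosen from it?

\begin{thebibliography}{99}

\bibitem{AD}
R.~Alur and D.~L. Dill.
A theory of timed automata.
\emph{Theor. Comput. Sci.}, 126(2):183--235, 1994.

\bibitem{CJ}
S.~Cabello and M.~Jej\v{c}i\v{c}.
Refining the hierarchies of classes of geometric intersection graphs.
\emph{Electr. J. Comb.}, 24(1):P1.33, 2017.

\bibitem{CFHW}
S.~Chaplick, S.~Felsner, U.~Hoffmann, and V.~Wiechert.
Grid intersection graphs and order dimension.
\emph{Order}, 35(2):363--391, 2018.

\bibitem{CKL}
S.~Chaplick, P.~Kindermann, A.~L\"offler, F.~Thiele, A.~Wolff, A.~Zaft, and J.~Zink.
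Recognizing stick graphs with and without length constraints.
\emph{J. Graph Algorithms Appl.}, 24(4):657--681, 2020. arXiv:1907.05257.

\bibitem{Cygan}
M.~Cygan, F.~V. Fomin, \L.~Kowalik, D.~Lokshtanov, D.~Marx, M.~Pilipczuk, M.~Pilipczuk, and S.~Saurabh.
\emph{Parameterized Algorithms}. Springer, 2015.

\bibitem{DeLuca}
F.~De~Luca, M.~I. Hossain, S.~G. Kobourov, A.~Lubiw, and D.~Mondal.
Recognition and drawing of stick graphs.
\emph{Theor. Comput. Sci.}, 796:22--33, 2019.

\bibitem{KOS}
P.~Klav\'ik, Y.~Otachi, and J.~\v{S}ejnoha.
On the classes of interval graphs of limited nesting and count of lengths.
\emph{Algorithmica}, 81(4):1490--1511, 2019.

\bibitem{Lich}
D.~Lichtenstein.
Planar formulae and their uses.
\emph{SIAM J. Comput.}, 11(2):329--343, 1982.

\bibitem{Mans}
A.~Mansfield.
Determining the thickness of graphs is NP-hard.
\emph{Math. Proc. Cambridge Philos. Soc.}, 93(1):9--23, 1983.

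\bibitem{PS}
I.~Pe'er and R.~Shamir.
Realizing interval graphs with size and distance constraints.
\emph{SIAM J. Discrete Math.}, 10(4):662--687, 1997.

\bibitem{RT}
P.~Rosenstiehl and R.~E. Tarjan.
Rectilinear planar layouts and bipolar orientations of planar graphs.
\emph{Discrete Comput. Geom.}, 1:343--353, 1986.

\bibitem{RusuA}
I.~Rusu.
Forced pairs in $A$-Stick graphs.
arXiv:2106.12249, 2021.

\bibitem{RusuNP}
I.~Rusu.
On the complexity of recognizing Stick, BipHook and Max Point-Tolerance graphs.
arXiv:2205.09076, 2022.

\bibitem{SS}
M.~K. Sen and B.~K. Sanyal.
Indifference digraphs: A generalization of indifference graphs and semiorders.
\emph{SIAM J. Discrete Math.}, 7(2):157--165, 1994.

\bibitem{SBS}
J.~Spinrad, A.~Brandst\"adt, and L.~Stewart.
Bipartite permutation graphs.
\emph{Discrete Appl. Math.}, 18(3):279--292, 1987.

\bibitem{TT}
R.~Tamassia and I.~G. Tollis.
A unified approach to visibility representations of planar graphs.
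\emph{Discrete Comput. Geom.}, 1:321--341, 1986.

\end{thebibliography}

\end{document}
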